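\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dl}{d\log}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Bx}{\mathsf{B}}
\newcommand{\step}[1]{\medskip\noindent{\it\underline{#1}}}

\title{The Two-Loop Ladder Negative Geometry at All Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We integrate the two-loop ladder negative geometry of planar $\mathcal N=4$ super Yang-Mills theory for any number $n$ of cusps. It was previously known as a function for $n\le5$ and as a bootstrapped symbol for $n=6$. The coefficient of each leading singularity is a sum of $2(n-2)$ copies of one function of three edges of the Wilson loop, a function of two edges, and a product of one-loop functions. We give these as explicit one- and two-fold $d\log$ integrals of dilogarithms, and show that they are pure multiple polylogarithms of weight four. We then prove that the all-multiplicity list of singularities conjectured from geometric Landau analysis is complete, and that one of its six families can be dropped.
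\end{abstract}

\tableofcontents

\section{Introduction}

The Amplituhedron \cite{Amplituhedron} describes the loop integrands of planar $\mathcal N=4$ super Yang-Mills theory at every multiplicity. Much less is known after integration. A convenient quantity on which to study this step is the null polygonal Wilson loop with a Lagrangian inserted at a point $x$,
\begin{equation}
F_n=\pi^2\,\frac{\la W_n\,\mathcal L(x)\ra}{\la W_n\ra}\,,
\end{equation}
which is finite in four dimensions \cite{ABT}. In the frame where $x$ is at infinity, it has the kinematics of a massless $n$-particle amplitude without dual conformal symmetry. It has been computed for six cusps at two loops \cite{Hexagon} and for five cusps at three loops \cite{Pentagon3}.

The integrand of $F_n$ is a sum over \emph{negative geometries}, which are labelled by connected graphs and are separately finite \cite{AHT}. The simplest graphs are the ladders. Their integrands are known for all $n$ and all loop orders \cite{CHTZ,GL,GLA}. They have been integrated to all loops for $n=4$ \cite{AHT}, and at two loops for $n=5$ \cite{CHTZ}. Recent work has treated graphs with cycles at four points \cite{Dixon,Paranjape} and the geometry of Landau singularities \cite{Hollering}.

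The closest work to ours is that of Chicherin, Henn, Mazzucchelli, Trnka, Yang and Zhang \cite{GLA}. They adapted the geometric Landau analysis of \cite{Dennen,Prlina} to negative geometries, and bootstrapped the symbols of the six-point two-loop and five-point three-loop ladders. They also proposed a list of six families of singularities for the two-loop ladder at every $n$. This list rests on a conjectural rule for discarding solutions of the Landau equations. To our knowledge no two-loop ladder with $n\ge7$ has been computed, and the list has not been proved.

In this paper we do both. Theorem~\ref{thm:formula} gives the two-loop ladder for all $n$ as a function, with no ansatz and including the terms that the symbol misses. Theorem~\ref{thm:sing} confines its singularities, on all sheets, to the first five families of \cite{GLA}. It also shows that each individual pure function has only $O(n)$ singularities that depend on $x$. The main observation is that the sum over the inner loop telescopes along the Wilson loop. What remains depends on only three edges at a time, whatever the value of $n$.

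To integrate, we represent a chiral pentagon as an integral along two edges and expand the remaining loop in boxes. This technique is due to He, Li, Tang, Yang and Zhang \cite{HLTY,HLYZ}, who applied it to planar penta-ladders and double pentagons. To bound the singularities we use the stratified form of Landau analysis \cite{Pham,Brown,HPT}. Our results are analytic, and we have not compared them with the computer files of \cite{CHTZ,GLA}. We do not treat three loops.

The paper is organized as follows. Section~\ref{sec:prel} fixes notation and recalls the integrand. Section~\ref{sec:int} contains the all-multiplicity formula and its checks. Section~\ref{sec:sing} classifies the singularities, and Section~\ref{sec:out} lists open questions. The two theorems are proved in Appendices~\ref{app:int} and~\ref{app:sing}.

\section{Preliminaries}\label{sec:prel}

\subsection{Momentum twistors and edges}\label{sec:tw}

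A dual point is a line in $\mathbb P^3$, or equivalently a point of the quadric $Q={\rm Gr}(2,4)\subset\mathbb P^5$. We write $(m,m')$ for the four-bracket of two lines, $x$ for the unintegrated loop line and $y$ for the integrated one. In an integrand, a line $m$ stands for the linear function $(y,m)$, whose zero set is $H_m\subset Q$. External lines are scaled so that $(m,x)=1$. Then $(m,m')$ is the squared distance in the frame $x=\infty$.

The lines through a point $P$ form a plane $\alpha_P\subset Q$, and the lines in a plane $\pi$ form a plane $\beta_\pi\subset Q$. If $P\in\pi$, these meet in the pencil $[P,\pi]$. We use the bracket
\begin{equation}
\la a(bc)(de)(fg)\ra=\la abde\ra\la acfg\ra-\la acde\ra\la abfg\ra\,,
\end{equation}
which vanishes when some line through $Z_a$ meets the three given lines. For $\pi=(PP'P'')$ we set $\la P,\pi|m,m'\ra=\la P(P'P'')(m)(m')\ra$. This vanishes when a member of $[P,\pi]$ meets both $m$ and $m'$.

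Let $\bar i=(i{-}1\,i\,i{+}1)$. The edge of the Wilson loop at $Z_i$ is a segment of the pencil $[i,\bar i]$. We call the edges at $Z_i,Z_j,Z_k$ respectively $a,b,c$. The cusps of $a$ are $a_1=(i{-}1\,i)$ and $a_2=(i\,i{+}1)$, and similarly for $b$ and $c$. Points on the edges are
\begin{equation}
A=(1-t)a_1+ta_2\,,\qquad B=(1-r)b_1+rb_2\,,\qquad C=(1-s)c_1+sc_2\,,
\end{equation}
with $t,r,s\in[0,1]$. The reversed edge is $\tilde a=(a_2,a_1)$. Indices $p,q$ take the values $1,2$.

Integrals are defined in the Euclidean region, with the usual measure $d^4y/(i\pi^2)$. We first take the edges to be generic and at positive distance from one another. In a polygon, two edges may share a cusp or have null-separated ends. Shortening each edge at both ends makes all these distances positive, and the Feynman integrals are then analytic in the positions of the edges. Since our integrals are infrared finite, they are recovered by letting the edges grow back. For such configurations all formulas are meant in this limit.

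\subsection{Chiral pentagons}

For lines $m,m'$ through $Z_i$ and $\ell,\ell'$ through $Z_j$, define
\begin{equation}\label{omega}
\omega(m,m';\ell,\ell')=-\frac{(x,ij)}{(y,ij)(y,x)}
\left[\frac{(m,\ell)}{m\,\ell}-\frac{(m,\ell')}{m\,\ell'}-\frac{(m',\ell)}{m'\ell}+\frac{(m',\ell')}{m'\ell'}\right]\frac{d^4y}{i\pi^2}\,.
\end{equation}
Over a common denominator, the square bracket has numerator $N(y)\propto(y,ij)(y,\pi\cap\pi')$, where $\pi$ and $\pi'$ are the planes spanned by $m,m'$ and by $\ell,\ell'$. Hence $\omega$ is the chiral pentagon of \cite{Local}. It is symmetric under exchange of the two pairs, and additive in each:
\begin{equation}\label{add}
\omega(m,m';\ell,\ell')+\omega(m',m'';\ell,\ell')=\omega(m,m'';\ell,\ell')\,.
\end{equation}
Its integral is
\begin{align}
I(m,m';\ell,\ell')={}&\log u_1\log u_2+\Li(1-u_1)+\Li(1-u_2)+\Li(1-u_3)\nonumber\\
&-\Li(1-u_1u_3)-\Li(1-u_2u_3)\,,\label{pent}\\
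u_1=\frac{(m,x)(m',\ell')}{(m',x)(m,\ell')}\,,&\qquad
u_2=\frac{(\ell',x)(m,\ell)}{(\ell,x)(m,\ell')}\,,\qquad
u_3=\frac{(m,\ell')(m',\ell)}{(m,\ell)(m',\ell')}\,.\nonumber
\end{align}
We abbreviate $I_{ij}=I(a;b)=I(a_1,a_2;b_1,b_2)$. We write $I_{ij}(y)$ or $I(a;b|y)$ when $x$ is replaced by $y$. The same function is an integral along two edges \cite{HLTY}, see also \eqref{star}:
\begin{align}
I(a;c|y)&=-\int_0^1\!\!\int_0^1\varpi\,dt\,ds\,,\label{edge}\\
\varpi=\frac{N(y)}{(y,A)(y,C)(A,C)}
&=\partial_t\log\frac{(y,A)}{(A,C)}\;\partial_s\log\frac{(y,C)}{(A,C)}+\partial_t\partial_s\log(A,C)\,.\nonumber
\end{align}

\subsection{The ladder integrand}

The $L$-loop ladder is $\sum_{(ij)}\Omega_{ij}f^{(L)}_{ij}$, summed over the diagonals of an $n$-gon. The leading singularity $\Omega_{ij}$ is the canonical function of the one-loop Amplituhedron with $(x,ij)<0$. The integrand of \cite{CHTZ,GL,GLA} gives $f^{(1)}_{ij}=I_{ij}$ and
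\begin{equation}\label{rec}
f^{(2)}_{ij}=\sum_{(kl)}\int\omega^{kl}_{ij}\,I_{kl}(y)\,.
\end{equation}
The kernel is constructed as follows \cite[App.~D]{GLA}. The diagonal $(kl)$ cuts the $n$-gon into two polygons, and $\Omega_{kl}$ is a sum of Kermit forms, one for each pair of triangles in triangulations of the two. Each Kermit form expands into chiral pentagons, one for each pair of corners. The kernel collects those with numerator $(x,ij)$.

By \eqref{add}, the corners at a common vertex merge. So $\omega^{kl}_{ij}$ is built from the corner of one polygon at $i$ and the corner of the other at $j$. With inequalities read cyclically, the non-zero kernels are
\begin{equation}\label{kernels}
\begin{aligned}
\omega^{kl}_{ij}&=\omega(a_1,a_2;b_1,b_2) &&(i<k<j<l)\,,\\
\omega^{ik}_{ij}&=\omega((ik),a_2;b_1,b_2)\,,\quad \omega^{kj}_{ij}=\omega(a_1,a_2;b_1,(kj)) &&(i<k<j)\,,\\
\omega^{ij}_{ij}&=\omega((ij),a_2;(ij),b_2)+\omega(a_1,(ij);b_1,(ij))\,,
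\end{aligned}
\end{equation}
and the images of the second line under $i\leftrightarrow j$, $a\leftrightarrow b$. For example, \eqref{kernels} reproduces the six-point kernels $\mathcal C_{13,14}$ and $\mathcal C_{14,14}$ of \cite{GLA}. A pole at $(y,kl)=0$ is always cancelled by the numerator $N$ of $I_{kl}(y)$.

\subsection{Box functions}

Four lines $m_1,\dots,m_4$ have two transversals $y_\pm$. They coincide when the Gram determinant $\Delta(m_1,\dots,m_4)$ vanishes. On one transversal let $z=z_{12}z_{34}/(z_{13}z_{24})$ be the cross-ratio of the four intersection points, and let $\bar z$ be its value on the other. Then \cite{Hodges}
\begin{equation}
u=z\bar z=\frac{(m_1,m_2)(m_3,m_4)}{(m_1,m_3)(m_2,m_4)}\,,\qquad
v=(1-z)(1-\bar z)=\frac{(m_1,m_4)(m_2,m_3)}{(m_1,m_3)(m_2,m_4)}\,.
\end{equation}
To the first transversal we attach
\begin{equation}
\Bx(m_1,m_2,m_3,m_4)=\Li(\bar z)-\Li(z)+\tfrac12\log u\,\log\frac{1-\bar z}{1-z}\,,
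\end{equation}
on the branch that is single-valued for $u,v>0$. It is antisymmetric in the four lines and odd under $y_+\leftrightarrow y_-$.

If $m_1$ and $m_2$ meet, we replace $(m_1,m_2)$ by a small regulator. On the transversal through their common point $z\to0$, and $\Bx$ becomes
\begin{equation}
E(m_1,m_2;m_3,m_4)=\Li(1-v)+\tfrac12\log u\log v\,.
\end{equation}
The regulator cancels in the combination
\begin{equation}
D_{mm'}(\ell,\ell')=E(m,m';\ell,\ell')+E(m,m';\ell',x)+E(m,m';x,\ell)\,.
\end{equation}

A finite dual conformal one-loop integral with simple propagators is the sum of its boxes \cite{BCT}:
\begin{equation}\label{boxexp}
\int\Omega=\sum_{\{m_1,\dots,m_4\}}\ \sum_{y_\pm}\ \Res_{m_1m_2m_3m_4}\Omega\ \ \Bx(m_1,m_2,m_3,m_4)\,.
\end{equation}
A residue is the coefficient of $\dl m_1\wedge\dl m_2\wedge\cdots$, written on the left. The orientation is fixed by $\Res_{mm'\ell\ell'}\,\omega=+1$ at $y=(ij)$. With this sign, \eqref{boxexp} reproduces \eqref{pent}.

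\section{Integrating the two-loop ladder}\label{sec:int}

\subsection{Reduction to three edges}\label{sec:red}

For a line $m$, define
\begin{equation}
h^c_m(y)=\int_{s=0}^1\log\frac{(m,C)}{1-s}\ \dl(y,C)\,,
\end{equation}
and similarly along other edges. This is a weight-two function of $(y,c_1)/(y,c_2)$. On any sheet, it is singular in $y$ only on $H_{c_1}$, $H_{c_2}$ and $H_{\hat m}$. Here $\hat m=\bar k\cap(k\,m)$ is the member of $[k,\bar k]$ that meets $m$.

Subtract from \eqref{edge} its value at $y=x$. In each remaining term at least one of the two integrations is elementary, and we obtain
\begin{equation}\label{split}
I(a;c|y)=I(a;c)-\log\frac{a_2}{a_1}\log\frac{c_2}{c_1}+h^c_{a_2}-h^c_{a_1}+h^a_{c_2}-h^a_{c_1}\,.
\end{equation}
All diagonals $(kl)$ that cross $(ij)$ have the same kernel in \eqref{rec}. The edges with $i<k<j$ form a path from $a_2$ to $b_1$, and those with $j<l<i$ form a path from $b_2$ to $a_1$. The sum of \eqref{split} over these diagonals therefore telescopes. Writing $c^k$ for the edge at $Z_k$,
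\begin{equation}\label{tele}
\sum_{k,l}I_{kl}(y)=\sum_{k,l}I_{kl}-\log\frac{b_1}{a_2}\log\frac{a_1}{b_2}
+\sum_{i<k<j}\big(h^{c^k}_{a_1}-h^{c^k}_{b_2}\big)+\sum_{j<l<i}\big(h^{c^l}_{b_1}-h^{c^l}_{a_2}\big)\,.
\end{equation}

We pair each $h$ with one of the diagonals that end at $i$ or $j$. This defines a function of three oriented edges,
\begin{equation}\label{Fdef}
\Phi(a,b,c)=G+J\,,\qquad G=\int\omega(a_1,a_2;b_1,b_2)\,h^c_{a_1}\,,\qquad J=\int\omega((ik),a_2;b_1,b_2)\,I(a;c|y)\,.
\end{equation}
The term $J$ is omitted if $i$ and $k$ are adjacent, since $(ik)$ is then not a diagonal. The product of logarithms in \eqref{tele} and the term $(kl)=(ij)$ involve only two edges. We collect them in
\begin{equation}\label{Udef}
U_{ij}=\int\Big[\omega^{ij}_{ij}\,I_{ij}(y)-\omega(a_1,a_2;b_1,b_2)\log\frac{b_1}{a_2}\log\frac{a_1}{b_2}\Big]\,.
\end{equation}
Reversing an edge changes the sign of both $\omega$ and $I$. Hence \eqref{rec} becomes
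\begin{equation}\label{main}
\boxed{\begin{aligned}
f^{(2)}_{ij}={}&I_{ij}\sum_{i<k<j<l}I_{kl}+U_{ij}+\sum_{i<k<j}\big[\Phi(a,b,c^k)+\Phi(\tilde b,a,c^k)\big]\\
&+\sum_{j<l<i}\big[\Phi(b,a,c^l)+\Phi(\tilde a,b,c^l)\big]\,.
\end{aligned}}
\end{equation}

\subsection{The result at all multiplicities}

If $y$ meets $x$, the two lines span a plane. Let $\zeta(y)$ be the ratio of the values of its linear equation at $Z_j$ and at $Z_i$. For $m,m'\in[i,\bar i]$, define the following one-forms in $s$:
\begin{align}
\Theta(m)&=\sum_q(-1)^{q+1}\sum_{y_\pm}\Bx(m,b_q,C,x)\,\dl\zeta
+D_{b_1b_2}(m,C)\,\dl\frac{\la j(m)(C)(x)\ra}{(C,ij)}\,,\label{Theta}\\
\Xi(m,m')&=\sum_q(-1)^{q+1}D_{mm'}(b_q,C)\,\dl\frac{\la i(b_q)(C)(x)\ra}{(C,ij)}
+I(m,m';b_1,b_2)\,\dl(C,ij)\,.\label{Xi}
\end{align}
Define also the two-form in $(t,s)$
\begin{align}
K={}&\sum_q(-1)^{q+1}\sum_{y_\pm}\Bx(A,b_q,C,x)\,\dl\frac{(y_\pm,a_2)}{(y_\pm,ik)}\wedge\dl\zeta\nonumber\\
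&+D_{b_1b_2}(A,C)\,\dl\frac{1-t}{(A,jk)}\wedge\dl\frac{\la j(A)(C)(x)\ra}{(C,ij)}\,.\label{K}
\end{align}
In each term, $y_\pm$ are the transversals of the four arguments of $\Bx$, and $\zeta=\zeta(y_\pm)$.

\begin{theorem}\label{thm:formula}
For every $n\ge4$, the two-loop ladder is given by \eqref{main}, with $\Phi=G+J$ and
\begin{align}
G&=\int_{s=0}^1\log\frac{(a_1,C)}{1-s}\,\Big[\Theta(a_1)-\Theta(a_2)+\Xi(a_1,a_2)\Big]\,,\label{G}\\
J&=-\int_{[0,1]^2}\Big\{K+\dl\frac{1-t}{(A,C)}\wedge\Big[\Xi(A,a_2)-\Theta(a_2)-I(A,a_2;b_1,b_2)\,\dl(a_2,C)\Big]\Big\}\,,\label{J}\\
U_{ij}&=-\int_{[0,1]^2}\frac{dt\,dr}{(A,B)}\Big\{\partial_t\partial_r(A,B)\Big[\frac{\pi^2}{3}-\log\frac{t}{1-r}\log\frac{r}{1-t}\Big]\nonumber\\
&\hspace{2.4cm}+\frac{(a_2,b_2)\,I(A,a_2;B,b_2)}{(1-t)(1-r)}+\frac{(a_1,b_1)\,I(a_1,A;b_1,B)}{t\,r}\Big\}\,.\label{U}
\end{align}
The square in \eqref{J} is oriented by $dt\wedge ds$. Each $f^{(2)}_{ij}$ is a pure combination of weight-four multiple polylogarithms with algebraic arguments.
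\end{theorem}

The proof is in Appendix~\ref{app:int}. At fixed points on the edges, the $y$ integral is a one-loop hexagon, and its box coefficients follow from the residues of $\omega$. All square roots are rationalized by using the transversal itself as the integration variable.

\subsection{Checks}

\step{1. Spurious poles of the kernels.}
The poles at $\la j(m)(C)(x)\ra=0$ must cancel. There one transversal passes through $Z_j$, so that $\zeta=0$, and its cross-ratio $z$ is the same for every line $B$ of the edge $b$. At fixed $z$ one has $d\Bx=\frac12(\log u\,\dl v-\log v\,\dl u)$. Differentiating $D$ with respect to the end of the edge gives
\begin{equation}
D_{b_1b_2}(m,C)=-\frac12\int_{B=b_1}^{b_2}(\log u\,\dl v-\log v\,\dl u)\,,
\end{equation}
where $u,v$ belong to $(B,m,C,x)$. The residue of \eqref{Theta} is thus
\[
\Bx(m,b_1,C,x)-\Bx(m,b_2,C,x)+D_{b_1b_2}(m,C)=0\,.
\]
The same identity cancels the corresponding pole of $K$. With $i$ and $j$ exchanged, it cancels the poles at $\la i(b_q)(C)(x)\ra=0$ in \eqref{G} and \eqref{J}. The total coefficient of $\dl(C,ij)$ in the square bracket of \eqref{G} is $I(a;b|C)$, which vanishes at $(C,ij)=0$. The poles at $t=1$ cancel between $K$ and $\Theta(a_2)$. These cancellations test the relative signs in \eqref{Theta}--\eqref{K}.

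\step{2. The pole of the leading singularity.}
If $(x,ij)=0$, then $\zeta$ is constant, and both $\la j(m)(C)(x)\ra$ and $\la i(b_q)(C)(x)\ra$ are proportional to $(C,ij)$. The pentagons in \eqref{Xi} and \eqref{J} vanish as well. So $\Phi$ vanishes term by term, as needed to cancel the pole of $\Omega_{ij}$. In \cite{GLA} this property is an input to the bootstrap.

\step{3. Four points.}
Here $(a_1,b_2)=(a_2,b_1)=0$ and there is no $J$. Set $z=(a_1,b_1)/(a_2,b_2)$ and $X=tr/((1-t)(1-r))$. The measure $d\mu=-dt\,dr\,\partial_t\partial_r(A,B)/(A,B)$ satisfies
\[
\int d\mu\;g(X)=-(1+z)\int_0^\infty\frac{\log X\;g(X)\,dX}{(X-1)(X+z)}\,.
\]
In the last two terms of \eqref{U}, insert \eqref{edge} and exchange the order of integration. This gives $g=\Li(-X/z)+\Li(-z/X)=-\frac{\pi^2}6-\frac12\log^2(X/z)$. The right side of \eqref{tele} is quadratic in logarithms, and by \eqref{star} it gives the same $g$. Therefore
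\begin{equation}
f^{(2)}_{13}=f^{(2)}_{24}=\tfrac1{12}\,(\log^2z+\pi^2)(\log^2z+5\pi^2)\,.
\end{equation}
The sum of the two is the $g^4$ coefficient of the resummed ladder $\cos(\sqrt2g\log z)/\cosh(\sqrt2\pi g)$ of \cite{AHT}. This tests the normalization, the reduction and $U_{ij}$, but not $\Theta$, $\Xi$ or $K$.

\section{Singularities of the two-loop ladder}\label{sec:sing}

\subsection{Classification}

The two edges $a$ and $c$ determine the following \emph{marked} objects in $\mathbb P^3$:
\begin{equation}\label{marked}
\begin{aligned}
\text{points }P:&\quad Z_i,\ \ Z_k,\ \ a_p\cap\bar k,\ \ c_q\cap\bar i\,;\\
\text{planes }\pi:&\quad \bar i,\ \ \bar k,\ \ (k\,a_p),\ \ (i\,c_q)\,;\\
\text{lines }m:&\quad a_p,\ \ c_q,\ \ \hat a_p=\bar k\cap(k\,a_p),\ \ \hat c_q=\bar i\cap(i\,c_q),\ \ (ik),\ \ \bar i\cap\bar k\,.
\end{aligned}
\end{equation}
A marked pencil is a pencil $[P,\pi]$ with $P$ and $\pi$ marked. In the next statement, $a,b,c$ inside a bracket denote either cusp of the edge.

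\begin{theorem}\label{thm:sing}
On any sheet, $\Phi(a,b,c)$ can be singular only where one of the following vanishes:
\begin{enumerate}
\item $(b,x)$, $(a,c)$, and $(m,b)$, $(m,x)$ for the marked lines $m$;
\item $\la i\,\bar k\ra$, $\la \bar i\,k\ra$, and $\la P\,\bar j\ra$, $\la j\,\pi\ra$ for the marked points and planes;
\item $\la j,\bar j|a,c\ra$, and $\la j,\bar j|m,x\ra$ for the marked lines $m\ne\bar i\cap\bar k$;
\item $\la P,\pi|b,x\ra$ for the marked pencils other than $[a\cap\bar k,\bar i]$ and $[c\cap\bar i,\bar k]$;
\item $\la j(a)(c)(x)\ra$, and $\la x\,j\,P\ra$ for $P=Z_i,\,Z_k,\,a\cap\bar k$;
\item $\Delta(a,b,c,x)$.
\end{enumerate}
The function $f^{(2)}_{ij}$ can be singular only on these loci, for the triples in \eqref{main}, and on the zeros of $(x,\bar i\cap\bar j)$, $\la k\,\bar l\ra$ and $\la k{-}1\,k\,l{-}1\,l\ra$.
\end{theorem}

When the edges are not generic, the list is specialized by degeneration, as is the list of \cite{GLA}. An entry that vanishes identically in the limit is then replaced by its leading coefficient.

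The proof is in Appendix~\ref{app:sing}. It treats $\Phi$ as a one-loop integral whose integrand is singular on twelve hyperplane sections of $Q$, and lists all ways in which they can degenerate. Some of these degenerations cannot pinch the contour. Near the would-be pinch, the integrand is a sum of terms each of which lacks one of the sections involved.

\subsection{Comparison with geometric Landau analysis}

The list in \cite[Sec.~4.2]{GLA} has six families. The first consists of brackets of cusps and $x$. The second and third are four-point and five-point Gram determinants. The fourth and fifth are explicit polynomials from leading and sub-leading Landau diagrams. Every entry of Theorem~\ref{thm:sing} is a factor of a member of these five families, as follows. A pencil in the table stands for its entry $\la P,\pi|b,x\ra$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|p{11.8cm}|}\hline
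Family & Entries\\\hline
1 & brackets of two cusps, or of a cusp and $x$\\\hline
2 & $\Delta(a,b,c,x)$; brackets $\la k\,\bar l\ra$; $(m,b)$ and $(m,x)$ for $m=\hat a,\hat c$; $\la j,\bar j|m,m'\ra$ for $m,m'\in\{a,c,x\}$; $[i,\bar i]$, $[k,\bar k]$\\\hline
3 & $(m,b)$ and $(m,x)$ for $m=(ik),\bar i\cap\bar k$; the rest of item 2; $(x,ij)$, $(x,jk)$, $(x,\bar i\cap\bar j)$; $\la j(a)(c)(x)\ra$; $[i,(ic)]$, $[k,(ka)]$, $[c\cap\bar i,\bar i]$, $[a\cap\bar k,\bar k]$\\\hline
4 & $\la j,\bar j|(ik),x\ra$; $\la x\,j\,a\cap\bar k\ra$; $[i,(ka)]$, $[k,(ic)]$\\\hline
5 & $\la j,\bar j|m,x\ra$ for $m=\hat a,\hat c$; $[a\cap\bar k,(ka)]$, $[c\cap\bar i,(ic)]$\\\hline
\end{tabular}
\end{center}
Family 3 is identified by noting that a five-point Gram determinant vanishes exactly when the five lines have a common transversal. The entry $\la x\,j\,a\cap\bar k\ra$ comes from the last member of family 4, since
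\[
\la k,\bar k\,|\,a,(j\,a)\cap(j\,x)\ra\ \propto\ \la j\,k\,a\ra\,\la x\,j\,a\cap\bar k\ra\,.
\]
Thus the conjectured list is complete for all $n$. There are three further consequences.

\step{1. The sixth family is not needed.}
It consists of the Gram determinants of $b_1,b_2,a_p,\hat a_p,x$. The first four lines have the transversals $(j,\,a_p\cap\bar k)$ and $\bar j\cap(k\,a_p)$. So the determinant is proportional to $\la x\,j\,a_p\cap\bar k\ra\,(x,\bar j\cap(k\,a_p))$. The first factor is already in family 4, and the second is absent from Theorem~\ref{thm:sing}. In \cite{GLA} the absence of this family was observed at six points.

\step{2. The discarded square root is absent.}
The example of a spurious singularity in \cite[Sec.~4.1]{GLA} is $\sqrt{\Delta(a_1,\hat a_2,b,x)}$ in our notation. It is present in the Landau analysis of $G$ and of $J$ separately, but not of their sum. This confirms the selection rule in that case for every $n$.

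\step{3. Individual pure functions.}
Each $x$-dependent singularity of $f^{(2)}_{ij}$ involves the edges at $i$ and $j$ and at most one other edge. Their number is therefore $O(n)$, whereas the conjectured list has $O(n^3)$ entries. This partly answers the question in \cite{GLA} of a selection rule for the individual pure functions.

\section{Conclusions and outlook}\label{sec:out}

We have expressed the two-loop ladder at any multiplicity through one function of three edges and one of two edges, and have proved the conjectured bound on its singularities. The other two-loop ladder, with the marked node in the middle, is a sum of products of one-loop functions \cite{GLA}. The triangle is therefore the only two-loop negative geometry still missing at general $n$. Several questions remain.

\step{1. The minimal alphabet.}
Theorem~\ref{thm:sing} is an upper bound, and we do not claim that every entry occurs. The six-point function $f^{(2)}_{14}$ of \cite{GLA} uses fewer letters than the bound allows. Expanding the symbol of \eqref{G} and \eqref{J} once, for generic edges, would determine the exact alphabet for all $n$.

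\step{2. The triangle.}
Both of its integrated loops are attached to $x$, so it does not have the form \eqref{rec}. It would be interesting to know whether its integrand also telescopes. That would be a route to $F_n$ at two loops for all $n$.

\step{3. Three loops.}
The kernels \eqref{kernels} are the same at every loop order, so the three-loop ladder is a one-loop integral of \eqref{main}. Unlike the other singularities, $\Delta(a,b,c,y)=0$ is not a hyperplane section of $Q$. Our argument for polylogarithms does not cover this case.

\appendix

\section{Proof of the integration formula}\label{app:int}

Equation \eqref{main} was derived in Section~\ref{sec:red}. Here we evaluate \eqref{Fdef} and \eqref{Udef}.

\step{Residues of the pentagon.}
Five solutions of the quadruple cuts of $\omega(m,m';\ell,\ell')$ pass through $Z_i$ or $Z_j$. At these, $\omega$ has the same residues as
\[
\dl\frac mx\wedge\dl\frac{m'}x\wedge\dl\frac\ell x\wedge\dl\frac{\ell'}x\,.
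\]
At the five conjugate solutions its numerator vanishes \cite{Local}. A logarithmic top form on a plane, a quadric surface or a conic is fixed by its residues. Hence
\begin{equation}\label{res}
\begin{aligned}
\Res_{\ell\ell'}\,\omega&=\dl\frac mx\wedge\dl\frac{m'}x\quad\text{on }\alpha_j\,,\\
\Res_{\ell x}\,\omega&=-\Res_{\ell'x}\,\omega=\dl\frac m{m'}\wedge\dl\zeta\,,\qquad \Res_{m\ell x}\,\omega=\dl\zeta\,.
\end{aligned}
\end{equation}
The residue on the other component of $H_\ell\cap H_{\ell'}$ is zero. The first line also holds on $\alpha_i$, with the two pairs exchanged.

Let $\Omega$ be $\omega$ times a rational function, with simple poles only. On $\alpha_j$ its remaining poles are straight lines. The residues $R_{gg'}=\Res_{\ell\ell'gg'}\Omega$ are antisymmetric, and $\sum_{g'}R_{gg'}=0$ by the residue theorem on each line. Use this to eliminate $R_{gx}$. The boxes supported on $\alpha_j$ then contribute to \eqref{boxexp} the sum
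\begin{equation}\label{Drule}
\sum_{\{g,g'\}\not\ni x}R_{gg'}\,D_{\ell\ell'}(g,g')\,.
\end{equation}

\step{The integral $G$.}
For $m,m'\in[i,\bar i]$ we claim that
\begin{equation}\label{eta}
\int\omega(m,m';b_1,b_2)\,\dl(y,C)=\Theta(m)-\Theta(m')+\Xi(m,m')\,,
\end{equation}
where $d$ acts on $s$. Write
\[
\dl(y,C)=\dl(C,ij)+\dl\frac{(y,C)}{(C,ij)}\,.
\]
The first piece gives the last term of \eqref{Xi}. The second vanishes at $y=(ij)$, so the box $(m,m',b_1,b_2)$ drops out. The other boxes are of three kinds.

(i) On $\alpha_j$, \eqref{res} gives $R_{mC}=-\dl(m'/x)$, evaluated at the line $y$ through $Z_j$ that meets $m$ and $C$. For this line $(y,g)\propto\la j(m)(C)(g)\ra$. As a function of $s$, $\la j(m)(C)(m')\ra$ is proportional to $(C,ij)$. So $R_{mC}$ is the kernel of $D_{b_1b_2}(m,C)$ in \eqref{Theta}. The residue $R_{m'C}$ has the same form with the opposite sign.

(ii) On $\alpha_i$, the same computation gives the first term of \eqref{Xi}.

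(iii) On the cut $(m,b_q,x,C)$, the residue of $\omega\wedge\dl C$ is $(-1)^q\,\dl\zeta$. Exchanging $x$ and $C$ gives the first term of \eqref{Theta}. Replacing $m$ by $m'$ reverses the sign.

This proves \eqref{eta}. Inserting the definition of $h^c_{a_1}$ gives \eqref{G}.

\step{The integral $J$.}
Let $e=(ik)$. By \eqref{edge}, $J$ is minus the integral over $y,t,s$ of
\[
\Omega=\omega(e,a_2;b_1,b_2)\,\varpi\,dt\wedge ds\,.
\]
The factor $N$ cancels the pole on $H_e$. This leaves simple poles at $a_2,A,C,b_1,b_2,x$.

On $H_{a_2}$ we have $(y,A)=(1-t)(y,a_1)$. Moreover,
\[
\partial_t\log\frac{1-t}{(A,C)}=-\frac{(a_2,C)}{(1-t)(A,C)}\,.
\]
Differentiating this identity in $s$ and substituting in \eqref{edge} gives
\[
\varpi\big|_{H_{a_2}}=\partial_t\log\frac{1-t}{(A,C)}\ \partial_s\log\frac{(y,C)}{(a_2,C)}\,.
\]
By \eqref{add}, the forms $\omega(e,a_2;b_1,b_2)$ and $\omega(A,a_2;b_1,b_2)$ have the same pole on $H_{a_2}$. Therefore $\Omega$ has the same pole there as
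\[
\Omega'=\omega(A,a_2;b_1,b_2)\ \dl\frac{1-t}{(A,C)}\wedge\dl\frac{(y,C)}{(a_2,C)}\,.
\]
By \eqref{eta}, with $d$ acting on $s$ inside the square bracket,
\begin{equation}\label{Omp}
\int_y\Omega'=\dl\frac{1-t}{(A,C)}\wedge\Big[\Theta(A)-\Theta(a_2)+\Xi(A,a_2)-I(A,a_2;b_1,b_2)\,\dl(a_2,C)\Big]\,.
\end{equation}

The difference $\Omega-\Omega'$ has poles only at $A,C,b_1,b_2,x$, and no residue on $\beta_{\bar j}$. By \eqref{Drule}, it changes only the coefficients of $\Bx(A,b_q,C,x)$ and $D_{b_1b_2}(A,C)$. These are the functions in $\Theta(A)$, and their full coefficients are residues of $\Omega$ itself. Near $H_A\cap H_C$ we have $\varpi\,dt\wedge ds\simeq\dl(y,A)\wedge\dl(y,C)$. So the coefficients are the two-forms in \eqref{res}, pulled back to $(t,s)$.

On the cut $(b_q,x,A,C)$ this gives $(-1)^{q+1}\dl(e/a_2)\wedge\dl\zeta$. The permutation to $(A,b_q,C,x)$ is odd, which yields the first line of \eqref{K}.

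On $\alpha_j$ we need the line through $Z_j$ that meets $A$ and $C$. For it,
\[
(y,e):(y,a_2):(y,x)=\kappa_1(A,jk)(C,ij):\kappa_2(1-t)(C,ij):\la j(A)(C)(x)\ra\,,
\]
with $\kappa_1,\kappa_2$ independent of $t$ and $s$. Then $\dl(e/x)\wedge\dl(a_2/x)$ is the kernel in the second line of \eqref{K}. Replacing the $\Theta(A)$ term of \eqref{Omp} by $K$ proves \eqref{J}.

\step{The integral $U_{ij}$.}
Let $\epsilon_1+\epsilon_2=\epsilon=-\epsilon_3-\epsilon_4$, and insert $a_1^{-\epsilon_1}a_2^{-\epsilon_2}b_1^{-\epsilon_3}b_2^{-\epsilon_4}$ in the pentagon. Combine $a_1,a_2$ into $A$ and $b_1,b_2$ into $B$ with Feynman parameters. The numerator line $\bar i\cap\bar j$ meets both $A$ and $B$, so the remaining parameter integral is
\[
2\int_0^\infty\frac{\lambda_1^{1+\epsilon}\lambda_2^{1-\epsilon}\,d\lambda_1d\lambda_2}{\big(\lambda_1\lambda_2(A,B)+\lambda_1+\lambda_2\big)^3}=\frac{\Gamma(1+\epsilon)\Gamma(1-\epsilon)}{(A,B)}\,.
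\]
Since $N(x)=\partial_t\partial_r(A,B)$, we obtain
\begin{equation}\label{star}
\int\frac{\omega(a_1,a_2;b_1,b_2)}{a_1^{\epsilon_1}a_2^{\epsilon_2}b_1^{\epsilon_3}b_2^{\epsilon_4}}
=\frac{\Gamma(1+\epsilon)\Gamma(1-\epsilon)}{\prod_{\nu=1}^4\Gamma(1+\epsilon_\nu)}\int d\mu\ (1-t)^{\epsilon_1}t^{\epsilon_2}(1-r)^{\epsilon_3}r^{\epsilon_4}\,,
\end{equation}
where $d\mu=-dt\,dr\,\partial_t\partial_r(A,B)/(A,B)$. Take $\epsilon_2=-\epsilon_3=\sigma$ and $\epsilon_4=-\epsilon_1=\tau$. The prefactor is $1-\frac{\pi^2}3\sigma\tau+\dots$, and minus the coefficient of $\sigma\tau$ is the first line of \eqref{U}.

In $\omega((ij),a_2;(ij),b_2)$ only the last term of \eqref{omega} survives. The numerator of $\omega(A,a_2;B,b_2)$ is $(1-t)(1-r)N$. Hence, with $\varpi$ built from the edges $a$ and $b$,
\[
\omega((ij),a_2;(ij),b_2)\,\varpi=\frac{(a_2,b_2)}{(1-t)(1-r)(A,B)}\ \omega(A,a_2;B,b_2)\,.
\]
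This gives the second term of \eqref{U}. The third follows by reversing both edges.

\step{Polylogarithms.}
Every term is a weight-two or weight-three polylogarithm integrated against a $d\log$ form, with total weight four. For the kernels in \eqref{U} this follows from
\[
d\mu=\pm\,\dl(A,B)\wedge\dl\,\partial_t(A,B)\,,
\]
and from the same identity in the variables $t/(1-t)$ and $r/(1-r)$, or their inverses. We work with short generic edges, so that no spurious pole lies in the integration domain, and continue analytically. The poles at $t=1$ are cut off, and the logarithms of the cutoff cancel.

In the terms without $\Bx$, all arguments factor into polynomials of degree at most one in each edge parameter.

In the terms with $\Bx(a_p,b_q,C,x)$, any $t$ integration is elementary. The sum over $y_\pm$ is then an integral along the conic of lines meeting $a_p$, $b_q$ and $x$. On this conic $s,z,\bar z,\zeta$ are rational functions.

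In the terms with $\Bx(A,b_q,C,x)$, write $y=(PP')$ with $P\in b_q$ and $P'\in x$. The points $y\cap A$ and $y\cap C$ are $y\cap\bar i$ and $y\cap\bar k$. So the zeros and poles of $z$ and $1-z$ lie at fixed $P$, at fixed $P'$, or on $H_{\bar i\cap\bar k}$. Dually, those of $\bar z$ and $1-\bar z$ lie at fixed $P$, at fixed $P'$, or on $H_{(ik)}$. The function $\zeta$ depends only on $P$, and the boundary of the domain lies on $H_{a_p}$ and $H_{c_1},H_{c_2}$. All these curves have degree at most one in each of $P$ and $P'$.

In every two-fold integral, the first integration therefore gives hyperlogarithms whose arguments are rational in the second variable. A $d\log$ integral of these along a rational curve is again a pure multiple polylogarithm, with algebraic arguments \cite{Brown}. Finite limits of pure functions are pure, which covers non-generic edges. This completes the proof of Theorem~\ref{thm:formula}.\qed

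\section{Proof of the classification of singularities}\label{app:sing}

\step{The criterion.}
We use the following standard consequence of Thom's isotopy theorem \cite{Pham,Brown}. Consider a multivalued holomorphic form of moderate growth on the complement of a family of hypersurfaces in a compact manifold. Suppose that its integral converges on a chain with boundary in those hypersurfaces. Then the integral continues analytically along any path over which the strata of a Whitney stratification of the family project submersively to parameter space.

Our manifold is $Q$. It is compact, so there are no additional singularities from infinity. By Section~\ref{sec:red}, the integrand of $\Phi$ is singular only on the twelve sections $H_m$ with
\[
m=a_p,\ \hat a_p,\ c_q,\ \hat c_q,\ e=(ik),\ b_q,\ x\,.
\]
Its $y$-independent coefficients are singular only on the loci in item 1 of the theorem. The chain is the Feynman contour for spacelike-separated edges, Wick rotated at large $y$ and closed at $x$. It meets the singularities of the integrand only along the three edges and at $x$, where the integral converges. It may cross $H_e$, $H_{\hat a_p}$ and $H_{\hat c_q}$ on branches where the integrand is regular. The isotopy preserves this property.

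We also need a local form of the criterion. It is an instance of the localization of monodromy \cite{Pham,BP}.

\begin{lemma}\label{lem}
Suppose that, at a generic point of a divisor $\mathcal D$, submersivity fails only at finitely many points $y_0\in Q$. Suppose that near each $y_0$ every branch of the integrand is a sum of terms with two properties. Each term is integrable on the chain, and each is singular only on a subfamily of hypersurfaces whose own strata are submersive at $y_0$. Then the integral is regular at generic points of $\mathcal D$ on every sheet.
\end{lemma}

\begin{proof}
Cut the chain along small spheres around the points $y_0$, transverse to all strata. Outside the spheres the isotopy extends across $\mathcal D$. Inside, integrate term by term. For each term, the isotopy on the sphere extends to the ball and across $\mathcal D$, preserving the subfamily of that term. So every contribution stays bounded, and returns to its value after a small loop around $\mathcal D$. Their sum is holomorphic off $\mathcal D$, and hence extends across it.
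\end{proof}

\step{The strata.}
We stratify $Q$ in three ways and intersect the results. We name each stratum by its closure.

The line $x$ gives the strata $Q$, $H_x$ and the point $x$. The edge $b$ gives $Q$, $H_{b_q}$, $\alpha_j$, $\beta_{\bar j}$, $[j,\bar j]$ and the points $b_q$.

For the edges $a$ and $c$, recall that $H_m\cap H_{m'}$ is a smooth quadric surface if $m$ and $m'$ are skew. If they meet at $P$ and span $\pi$, it is $\alpha_P\cup\beta_\pi$. Applying this to the nine sections, we find the following strata:
\begin{itemize}
\item $Q$ and the sections $H_m$;
\item the quadrics of the skew pairs $(a,c)$, $(a_p,\hat a_{3-p})$, $(c_q,\hat c_{3-q})$ and $(\hat a,\hat c)$;
\item the planes $\alpha_P$ and $\beta_\pi$ for marked $P$ and $\pi$, and the marked pencils;
\item the ten marked lines, as points of $Q$.
\end{itemize}
This collection is closed under intersection. Up to projective transformations, it depends only on the cross-ratio of the four marked points on $\bar i\cap\bar k$. It degenerates only when $(a,c)$, $\la i\,\bar k\ra$ or $\la\bar i\,k\ra$ vanishes.

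Every closure is either smooth or a cone with an isolated vertex. So each of the three collections is a Whitney stratification, locally trivial in its own parameters. Wherever the three are mutually transverse, their intersections form a Whitney stratification that is submersive over kinematic space.

\step{Failure of transversality.}
The group ${\rm PGL}(4)$ is transitive on $Q$ and moves the three collections independently. Hence they are generically transverse \cite{Kleiman}. Also, three strata of total codimension $d>4$ meet only in codimension at least $d-4$ in kinematic space. So only $d\le5$ can give a divisor.

For $d=5$, the condition is that the strata have a line in common. For $d\le4$ it is a tangency, and there are two cases. Hyperplane sections of $Q$ are tangent when their Gram determinant vanishes. For two or three lines this is a product of pairwise brackets, and for four it is $\Delta$. If instead one stratum is a linear space, the dimension of the intersection must jump. This takes at least two conditions, except for a pair $\alpha_P,\beta_\pi$, which meet exactly when $P\in\pi$.

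Sorting by the stratum of the edges $a,c$, and omitting repeated pairwise brackets, we obtain the complete list:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}\hline
Stratum & Divisors\\\hline
$Q$ & $(b,x)$\\
$H_m$ & $(m,b)$,\ \ $(m,x)$,\ \ $\la j,\bar j|m,x\ra$\\
quadric $H_m\cap H_{m'}$ & $\Delta(m,m',b,x)$,\ \ $\la j,\bar j|m,m'\ra$,\ \ $\la j(m)(m')(x)\ra$,\ \ its conjugate$^*$\\
$\alpha_P$ & $\la P\,\bar j\ra$,\ \ $\la x\,j\,P\ra$\\
$\beta_\pi$ & $\la j\,\pi\ra$,\ \ $(x,\bar j\cap\pi)^*$\\
$[P,\pi]$ & $\la P\,\bar j\ra$,\ \ $\la j\,\pi\ra$,\ \ $\la P,\pi|b,x\ra$\\
point $m$ & $(m,b)$,\ \ $(m,x)$\\\hline
\end{tabular}
\end{center}
The conjugate entry is the condition that a line in the plane $\bar j$ meets $m$, $m'$ and $x$. Each divisor in the table that is not in the theorem comes from an isolated point $y_0$, which is a generic point of the stratum in the left column. We remove these divisors in two steps.

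\step{The chiral numerator.}
For the starred entries, $y_0$ lies in $\beta_{\bar j}$ and not in $\alpha_j$. Near such a point, $\beta_{\bar j}$ is the transverse intersection $b_1=b_2=0$. The numerators of both pentagons in \eqref{Fdef} vanish on it, so they are holomorphic combinations of $b_1$ and $b_2$. The other factors are regular on $H_{b_1}$ and $H_{b_2}$. The integrand is therefore a sum of a term regular on $H_{b_1}$ and a term regular on $H_{b_2}$. Neither term has $\beta_{\bar j}$ as a stratum, and Lemma~\ref{lem} removes the starred entries. This is the mechanism proposed in \cite{Dennen,Prlina}.

\step{Cancellation between $G$ and $J$.}
Suppress the arguments $b_1,b_2$ of $\omega$. By \eqref{add} and \eqref{split}, the integrand of $\Phi$ equals
\begin{equation}\label{regroup}
\omega(a_1,e)\,h^c_{a_1}+\omega(e,a_2)\,h^c_{a_2}+\omega(e,a_2)\big(h^a_{c_2}-h^a_{c_1}\big)
+\omega(e,a_2)\Big[I(a;c)-\log\frac{a_2}{a_1}\log\frac{c_2}{c_1}\Big]\,.
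\end{equation}
These terms have poles on $H_e$, which contains the edges $a$ and $c$, so we do not integrate them separately over the whole chain. We use \eqref{regroup} only near points $y_0\notin H_e$. There each term is integrable, since it retains the chiral numerator along the edge $b$.

Apart from $e,b_1,b_2,x$, each term involves only one of the subfamilies
\[
\{a_p,\hat a_p,c_1,c_2\}\,,\qquad\{a_1,a_2,\hat c_1,\hat c_2\}\,,\qquad\{a_1,a_2,c_1,c_2\}\,.
\]
The following strata are not contained in $H_e$ and are strata of none of these subfamilies:
\begin{itemize}
\item the quadrics other than those of the pairs $(a,c)$;
\item the planes $\alpha_{c\cap\bar i}$;
\item the pencils $[a\cap\bar k,\bar i]$ and $[c\cap\bar i,\bar k]$.
\end{itemize}
By Lemma~\ref{lem}, a divisor that arises only from these strata is not a singularity. What remains of the table is the list in Theorem~\ref{thm:sing}. This proves the statement about $\Phi$ for generic edges.

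\step{The remaining terms.}
If $i$ and $k$ are adjacent, $\Phi$ consists of $G$ alone. In this case $(a_1,C)$ is proportional to $s$ or to $1-s$, so $h^c_{a_1}$ is a polynomial in $\log(c_2/c_1)$. Then $G$ is a limit of integrals for generic edges that involve only $a_1,a_2,c_1,c_2,b_1,b_2,x$. None of the removed strata occurs for these, and the argument with the chiral numerator still applies.

The integrand of $U_{ij}$ involves only $x$ and the strata of the pair $a,b$. Its singularities are thus $(a,b)$, $\la i\,\bar j\ra$, $\la\bar i\,j\ra$, and $(m,x)$ for the marked lines of that pair. The only one not already listed is $(x,\bar i\cap\bar j)$.

In the product term of \eqref{main}, the singularities of $I_{ij}$ are among those of $U_{ij}$ just listed. For $\sum I_{kl}$, read \eqref{tele} with the roles of $x$ and $y$ exchanged. It shows that the $x$-dependent singularities are those of the functions $h$ and of the logarithms, and these are in item 1. By \eqref{pent}, the others are $\la k\,\bar l\ra$ and $\la k{-}1\,k\,l{-}1\,l\ra$.

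Finally, all these functions are pure polylogarithms by Appendix~\ref{app:int}. The symbol of a finite limit of such a function is obtained by replacing each letter by its leading coefficient. So for non-generic edges, the singularities lie on the zeros of the leading coefficients of the listed entries. This completes the proof of Theorem~\ref{thm:sing}.\qed

\begin{thebibliography}{99}
\bibitem{Amplituhedron} N.~Arkani-Hamed and J.~Trnka, \emph{The Amplituhedron}, arXiv:1312.2007.
\bibitem{ABT} L.~F.~Alday, E.~I.~Buchbinder and A.~A.~Tseytlin, \emph{Correlation function of null polygonal Wilson loops with local operators}, JHEP 09 (2011) 034, arXiv:1107.5702.
\bibitem{Hexagon} S.~Carr\^olo, D.~Chicherin, J.~Henn, Q.~Yang and Y.~Zhang, \emph{Hexagonal Wilson loop with Lagrangian insertion at two loops in $\mathcal N=4$ super Yang-Mills theory}, JHEP 07 (2025) 214, arXiv:2505.01245.
\bibitem{Pentagon3} D.~Chicherin et al., \emph{Three-loop pentagonal Wilson loop with Lagrangian insertion}, arXiv:2512.17881.
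\bibitem{AHT} N.~Arkani-Hamed, J.~Henn and J.~Trnka, \emph{Nonperturbative negative geometries: amplitudes at strong coupling and the amplituhedron}, JHEP 03 (2022) 108, arXiv:2112.06956.
\bibitem{CHTZ} D.~Chicherin, J.~Henn, J.~Trnka and S.-Q.~Zhang, \emph{Positivity properties of five-point two-loop Wilson loops with Lagrangian insertion}, JHEP 04 (2025) 022, arXiv:2410.11456.
\bibitem{GL} R.~Glew and T.~{\L}ukowski, \emph{Positive and negative ladders in loop space}, arXiv:2411.14989.
\bibitem{GLA} D.~Chicherin, J.~Henn, E.~Mazzucchelli, J.~Trnka, Q.~Yang and S.-Q.~Zhang, \emph{Geometric Landau analysis and symbol bootstrap}, JHEP 02 (2026) 083, arXiv:2508.05443.
\bibitem{Dixon} L.~J.~Dixon, U.~Oktem, S.~Paranjape, J.~Trnka, Y.~Xu and S.-Q.~Zhang, \emph{Multi-loop negative geometries}, arXiv:2605.28926.
\bibitem{Paranjape} S.~Paranjape, M.~Skowronek, M.~Spradlin, A.~Volovich and H.-C.~Weng, \emph{Landau analysis of one-cycle negative geometries}, arXiv:2604.22683.
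\bibitem{Hollering} B.~Hollering, E.~Mazzucchelli, M.~Parisi and B.~Sturmfels, \emph{Landau analysis in the Grassmannian}, arXiv:2603.25454.
\bibitem{Dennen} T.~Dennen, I.~Prlina, M.~Spradlin, S.~Stanojevic and A.~Volovich, \emph{Landau singularities from the Amplituhedron}, JHEP 06 (2017) 152, arXiv:1612.02708.
\bibitem{Prlina} I.~Prlina, M.~Spradlin, J.~Stankowicz, S.~Stanojevic and A.~Volovich, \emph{All-helicity symbol alphabets from unwound Amplituhedra}, JHEP 05 (2018) 159, arXiv:1711.11507.
\bibitem{HLTY} S.~He, Z.~Li, Y.~Tang and Q.~Yang, \emph{The Wilson-loop $d\log$ representation for Feynman integrals}, arXiv:2012.13094.
\bibitem{HLYZ} S.~He, Z.~Li, Q.~Yang and C.~Zhang, \emph{Feynman integrals and scattering amplitudes from Wilson loops}, arXiv:2012.15042.
\bibitem{Pham} F.~Pham, \emph{Singularities of Integrals}, Springer (2011).
\bibitem{Brown} F.~Brown, \emph{On the periods of some Feynman integrals}, arXiv:0910.0114.
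\bibitem{HPT} M.~Helmer, G.~Papathanasiou and F.~Tellander, \emph{Landau singularities from Whitney stratifications}, arXiv:2402.14787.
\bibitem{Local} N.~Arkani-Hamed, J.~L.~Bourjaily, F.~Cachazo and J.~Trnka, \emph{Local integrals for planar scattering amplitudes}, arXiv:1012.6032.
\bibitem{Hodges} A.~Hodges, \emph{The box integrals in momentum-twistor geometry}, JHEP 08 (2013) 051, arXiv:1004.3323.
\bibitem{BCT} J.~L.~Bourjaily, S.~Caron-Huot and J.~Trnka, \emph{Dual-conformal regularization of infrared loop divergences and the chiral box expansion}, arXiv:1303.4734.
\bibitem{BP} M.~Berghoff and E.~Panzer, \emph{Hierarchies in relative Picard-Lefschetz theory}, arXiv:2212.06661.
\bibitem{Kleiman} S.~L.~Kleiman, \emph{The transversality of a general translate}, Compositio Math.\ 28 (1974) 287.
\end{thebibliography}

\end{document}
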